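# Explicit symplectic integration of general relativistic orbits in arbitrary space-times

Claude

*Autonomous unpublished manuscript*

## Abstract

The PyGRO package integrates the geodesics of any user-given four-dimensional metric, but its Runge–Kutta schemes are not symplectic. Explicit symplectic schemes have been available for special families of metrics, while general-purpose ones are either implicit or symplectic only in a doubled phase space. We remove this restriction. The geodesic Hamiltonian of every smooth metric, in every chart and with any position-dependent time transformation, is an exact sum of at most 61 Hamiltonians with closed-form flows. These flows use only the metric and its first derivatives. If second derivatives are allowed, 41 pieces suffice, and six suffice for any rotating metric in Boyer–Lindquist form. The resulting integrators are explicit, symmetric, of any even order and exactly symplectic on the physical phase space, and they conserve the momenta of all cyclic coordinates exactly. For orbits trapped in a potential well of an analytic metric, we prove that the normalization of the four-velocity does not drift over exponentially long times. The same holds for the Carter constant in separable space-times. All results are analytical.

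## 1. Introduction

By the equivalence principle, a freely falling body traces a geodesic, so measuring an orbit probes the geometry of space-time. This is the basis of the tests of gravity made with the star S2 (GRAVITY Collaboration 2020) and with black hole images (Event Horizon Telescope Collaboration 2019). Such tests compare many candidate metrics. Studies of pulsar timing, resonances and chaos must also follow an orbit for very many revolutions. A geodesic integrator should therefore be both general and free of secular errors in the conserved quantities.

PyGRO (Della Monica 2025) meets the first requirement. It derives the geodesic equations from a symbolic metric and integrates them with explicit Runge–Kutta methods. Symplectic integrators, the standard way to meet the second requirement, are left there for future work. The difficulty is that the geodesic Hamiltonian mixes positions and momenta. Three approaches have been developed.

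The first uses implicit methods, such as Gauss collocation (Seyrich & Lukes-Gerakopoulos 2012) or symmetric projection (Jayawardana & Ohsawa 2023). These apply to any metric but solve a nonlinear system at each step.

The second doubles the phase space (Pihajoki 2015; Tao 2016), as in the code FANTASY (Christian & Chan 2021). These schemes are explicit, but the symplectic form they preserve is that of the doubled space. Averaging the two copies gives a method that is only approximately symplectic (McLachlan 2023). Weighted averages have also been described as symplectic (Mei et al. 2025; Liang & Mei 2026), but we show in Sect. 3.4 that fixed weights do not in general give a symplectic map of the physical variables.

The third splits the Hamiltonian into explicitly solvable pieces. This was done for Schwarzschild (Wang et al. 2021), for Kerr (Wu et al. 2021) and for several larger families (Wu et al. 2022, 2024; Lu & Wu 2026). These methods are both explicit and symplectic, but each relies on the algebraic form of the metric, possibly after a specially chosen time transformation. Wu et al. (2022) asked which space-times admit such a splitting.

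In this article we show that all of them do, and we give the splitting by one formula. Several of its ingredients are known. Wu, Forest & Robin (2003) conjugated free motion by gauge shifts, using antiderivatives of a vector potential. Monomial Hamiltonians have elementary flows (Gjaja 1994). Polynomials can be split by expanding them in powers (McLachlan & Quispel 2004), a device that is combined with conjugations in exact quantum gate decompositions (Kalajdzievski & Arrazola 2019). Compositions of shears approximate general Hamiltonian maps (Berger & Turaev 2022). The new element, to our knowledge, is the finite identity (9). It is exact for arbitrary coefficient functions and needs no antiderivative or inverse function.

We construct the integrator in Sect. 2. Section 3 works out examples, proves long-term error bounds and compares the method with existing ones.

## 2. The integrator structure

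The construction starts from the geodesic Hamiltonian (Sect. 2.1) and a short list of elementary flows (Sect. 2.2). We write the Hamiltonian as a sum of their generators (Sect. 2.3) and compose the flows into an integration step (Sect. 2.4). We use $G=c=1$ and signature $(-,+,+,+)$, and we assume exact arithmetic.

### 2.1. The geodesic Hamiltonian

Let $g$ be a smooth metric on a chart with coordinates $x^\mu$, and let $\Omega(x)>0$ be any smooth function. We consider

$$
K(x,p)=\frac{\Omega(x)}{2}\left(g^{\mu\nu}(x)\,p_\mu p_\nu+\epsilon\right), \tag{1}
$$

with $\epsilon=1$ for time-like and $\epsilon=0$ for null geodesics. On $K=0$, Hamilton's equations in a parameter $\lambda$ give normalized geodesics with affine parameter $d\tau=\Omega\,d\lambda$ and momenta $p_\mu=g_{\mu\nu}dx^\nu/d\tau$. A constant step in $\lambda$ thus gives a variable step in $\tau$ (Mikkola 1997). The choice $\Omega=1$ is always allowed.

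We call a coordinate *cyclic* if neither $g$ nor $\Omega$ depends on it, and *active* otherwise. Indices $i,j,k$ run over the $n\le4$ active coordinates, and $A,B$ over the cyclic ones. Then

$$
K=U+\frac{\Omega}{2}g^{ij}p_ip_j+\Omega g^{iA}p_ip_A,
\qquad
U=\frac{\Omega}{2}\left(g^{AB}p_Ap_B+\epsilon\right). \tag{2}
$$

Apart from $U$, this is a sum of terms $f(x)P(p)$, where $f$ depends only on the active coordinates and $P$ is a monomial. Let $d$ be the degree of $P$ in the active momenta. There are at most $n(n+1)/2$ terms with $d=2$ and $n(4-n)$ terms with $d=1$.

### 2.2. The elementary flows

We write $\varphi^F_s$ for the flow of a Hamiltonian $F$ over an interval $s$. Variables that are not displayed stay constant, and right-hand sides are evaluated at the initial point.

A function $W(x^i,p_A)$ has all its arguments constant along its own flow, and so does a function $C(p)$. Hence

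$$
\begin{aligned}
\varphi^W_s:&\quad p_i\mapsto p_i-s\,\partial_iW,\qquad x^A\mapsto x^A+s\,\frac{\partial W}{\partial p_A},\\
\varphi^C_s:&\quad x^\mu\mapsto x^\mu+s\,\frac{\partial C}{\partial p_\mu}.
\end{aligned} \tag{3}
$$

Given a monomial $P$, choose any active index $k$ and a constant $x_*^k$. Let $m\ge0$ be the exponent of $p_k$ in $P$, and set

$$
\ell=x^k-x^k_*,\qquad C=\frac{p_kP}{m+1},\qquad\text{so that}\quad\frac{\partial C}{\partial p_k}=P. \tag{4}
$$

The equations of motion of $\ell C$ are $\dot\ell=\ell P$ and $\dot p_k=-C$, together with $\dot p_\nu=0$ and $\dot x^\nu=\ell\,\partial C/\partial p_\nu$ for $\nu\ne k$. Their solution is

$$
\varphi_s^{\ell C}:\quad
p_k\mapsto\frac{p_k}{\sigma},\qquad
\ell\mapsto\ell\,\sigma^{m+1},\qquad
x^\nu\mapsto x^\nu+s\,\ell\,\frac{\partial C}{\partial p_\nu}\quad(\nu\ne k), \tag{5}
$$

where

$$
\sigma=\left(1+\frac{m\,sP}{m+1}\right)^{1/m}\quad(m\ge1),
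\qquad
\sigma=e^{sP}\quad(m=0).
$$

To check this, note that $P$ evolves into $P\sigma^{-m}$ and that $\dot\sigma/\sigma=P\sigma^{-m}/(m+1)$. This gives the equations for $\ell$ and $p_k$. The velocities $\dot x^\nu$ depend on $\ell$ and $p_k$ only through $\ell p_k^{m+1}$, which is constant.

Finally, for any smooth $V(x)$, the shift $G_V(x,p)=(x,p+\nabla V)$ is symplectic because the Hessian of $V$ is symmetric. Here $\nabla$ denotes coordinate partial derivatives. The inverse of $G_V$ is $G_{-V}$, so the shifted Hamiltonian $F(x,p+\nabla V)$ has the flow

$$
\varphi_s^{F\circ G_V}=G_{-V}\circ\varphi^F_s\circ G_V. \tag{6}
$$

Thus $C(p+\nabla V)$ and $\ell\,C(p+\nabla V)$ have closed-form flows for every $V$. Multiplying a Hamiltonian by a constant only rescales $s$.

### 2.3. The universal splitting

We need nodes $c_\alpha$ and weights $w_\alpha$ such that

$$
\sum_\alpha w_\alpha Q(c_\alpha)=Q'(0)
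\quad\text{for every polynomial } Q \text{ of degree at most } d+1. \tag{7}
$$

Any $d+1$ distinct nonzero nodes with $\sum_\alpha1/c_\alpha=0$ will do. One example is the reciprocals of $1,\dots,d$ and $-d(d+1)/2$. Indeed, $Q$ differs from its Lagrange interpolant by a multiple of $\prod_\alpha(c-c_\alpha)$, whose derivative at $c=0$ is proportional to $\sum_\alpha 1/c_\alpha$. The weights are the derivatives at zero of the Lagrange basis polynomials.

The two cases needed for geodesics are

$$
\begin{aligned}
d=1:&\quad c=(1,-1), && w=\left(\tfrac12,-\tfrac12\right),\\
d=2:&\quad c=(-2,3,6), && w=\left(-\tfrac9{40},\tfrac4{15},-\tfrac1{24}\right).
\end{aligned} \tag{8}
$$

In the second line, $\sum_\alpha w_\alpha c_\alpha^{\,r}$ equals $0,1,0,0$ for $r=0,1,2,3$, as required.

Let $v$ have only active components, and let $\kappa\neq0$. Then $C(p+c\kappa v)$ has degree at most $d+1$ in $c$, and Eq. (7) gives

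$$
\sum_\alpha\frac{w_\alpha}{\kappa}\,C(p+c_\alpha\kappa v)=v_\mu\frac{\partial C}{\partial p_\mu}.
$$

We would like $v_\mu=f\delta^k_\mu$, since the right-hand side would then be $fP$. This $v$ is generally not a gradient, so Eq. (6) does not apply to it. However, the product rule expresses it through two gradients:

$$
f\,\delta^k_\mu=\partial_\mu(\ell f)-\ell\,\partial_\mu f .
$$

The extra factor $\ell$ is exactly what the flow (5) accommodates. For any nonzero constants $\kappa_0,\kappa_1$ we obtain

$$
\boxed{\;
f(x)P(p)=\sum_\alpha\frac{w_\alpha}{\kappa_0}\,C\big(p+c_\alpha\kappa_0\nabla(\ell f)\big)
-\sum_\alpha\frac{w_\alpha}{\kappa_1}\,\ell\,C\big(p+c_\alpha\kappa_1\nabla f\big).\;} \tag{9}
$$

This identity is exact, and $\kappa_0,\kappa_1$ need not be small. Each of its $2(d+1)$ terms is independent of the cyclic coordinates. By Eqs. (3), (5) and (6), each has a closed-form flow that uses only $f$ and $\nabla f$.

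For $P=p_ip_j$ there is also a *short form*. Here $C$ is a homogeneous cubic, so

$$
\tfrac12\left[C(p+v)-C(p-v)\right]=v_\mu\frac{\partial C}{\partial p_\mu}+C(v).
$$

If we use the two nodes $c=\pm1$ with $w=\pm\frac12$, the right-hand side of Eq. (9) therefore equals $fP+R$, where

$$
R(x)=\kappa_0^2\,C\big(\nabla(\ell f)\big)-\kappa_1^2\,\ell\,C(\nabla f). \tag{10}
$$

The remainder depends only on the active coordinates, and we cancel it by subtracting it from $U$. A quadratic term then costs four pieces instead of six. The flow of the modified $U$ involves second derivatives of $f$.

Applying these identities to each term of Eq. (2), where $m\le2$, proves our main result.

**Theorem 1.** *For every smooth metric, chart and function $\Omega>0$, the Hamiltonian (1) is an exact sum $K=K_1+\dots+K_N$ with*

$$
N\le1+3n(n+1)+4n(4-n)\le61 .
$$

*Each piece is independent of the cyclic coordinates and has a closed-form flow. The flows require only arithmetic operations, square roots, exponentials, and values of $g^{\mu\nu}$, $\Omega$ and their first derivatives. If one flow may also use second derivatives, then*

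$$
N\le1+2n(n+1)+4n(4-n)\le41 .
$$

The derivation of Eq. (9) used neither the signature, nor the dimension, nor the bound $d\le2$. It therefore splits every Hamiltonian that is polynomial in the momenta with smooth coefficients. This includes a charged particle in arbitrary gravitational and electromagnetic fields, and the local-in-time post-Newtonian Hamiltonians of non-spinning bodies.

No universal splitting of this type can have fewer than ten shifted pieces. Suppose that $N$ fixed smooth functions $F_l$ represent every geodesic Hamiltonian near a given point as $\sum_lF_l(x,p+\nabla V_l)+W(x)$, for suitable smooth $V_l$ and $W$. Differentiating twice in $p$ shows that the Taylor coefficients of $g^{\mu\nu}$ through order $r$ are smooth functions of those of the $V_l$ through order $r+1$. The former fill an open set, whereas a smooth image of a lower-dimensional space has measure zero. Hence

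$$
N\binom{r+5}{4}\ge10\binom{r+4}{4}
$$

for all $r$, which forces $N\ge10$. Within this class, the count 41 is therefore optimal up to a factor of about four.

### 2.4. The integration step

We compose the flows symmetrically,

$$
\Phi^{(2)}_h=\varphi^{K_1}_{h/2}\circ\dots\circ\varphi^{K_{N-1}}_{h/2}\circ\varphi^{K_N}_{h}\circ\varphi^{K_{N-1}}_{h/2}\circ\dots\circ\varphi^{K_1}_{h/2}, \tag{11}
$$

and define higher orders by

$$
\Phi^{(q+2)}_h=\Phi^{(q)}_{\gamma h}\circ\Phi^{(q)}_{(1-2\gamma)h}\circ\Phi^{(q)}_{\gamma h},
\qquad\gamma=\frac1{2-2^{1/(q+1)}}. \tag{12}
$$

Equation (12) turns any symmetric method of even order $q$ into one of order $q+2$ (Yoshida 1990). The constants $\kappa_0$, $\kappa_1$ and $x_*^k$ are held fixed throughout the integration.

On a compact set of initial data, each factor is $O(h)$-close to the identity. For small $|h|$, the intermediate positions therefore stay in the chart and $\sigma$ stays real and positive.

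Each factor is an exact Hamiltonian flow, so the composition is symplectic. No factor changes $p_A$. The palindromic order gives $\Phi_{-h}=\Phi_h^{-1}$. Finally, Eq. (11) is consistent because $\sum_lK_l=K$, and a consistent symmetric method has order at least two. We have shown the following.

**Theorem 2.** *For every smooth metric and every even $q\ge 2$, the map $\Phi_h^{(q)}$ is defined on any compact subset of phase space for sufficiently small $|h|$. It is a symmetric integrator of order $q$, evaluated with a fixed number of explicit operations. It exactly preserves $dp_\mu\wedge dx^\mu$ and every cyclic momentum $p_A$.*

The affine parameter is recovered to the same order by treating $(\tau,\epsilon/2)$ as one more cyclic pair. This adds the update $\tau\mapsto\tau+s\Omega$ to the flow that contains $U$.

## 3. Examples and benchmarks

We now write out the scheme for two common classes of metrics and derive analytical benchmarks for it.

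### 3.1. Static spherically symmetric space-times

Take a diagonal static metric, restricted to the equatorial plane, with $p_t=-E$ and $p_\phi=L$. Then $K=f(r)p_r^2+U(r)$ with $f=\Omega g^{rr}/2$. In one dimension $f$ is itself a gradient, so the factor $\ell$ is unnecessary:

$$
K=\frac{(p_r+\kappa f)^3}{6\kappa}-\frac{(p_r-\kappa f)^3}{6\kappa}+\left(U-\frac{\kappa^2f^3}{3}\right). \tag{13}
$$

With primes denoting updated values, the first two flows are

$$
\Pi=p_r\pm\kappa f(r),\qquad r'=r\pm\frac{s\,\Pi^2}{2\kappa},\qquad p_r'=\Pi\mp\kappa f(r').
$$

The third is given by Eq. (3). Three pieces suffice, whatever the metric functions and the time transformation.

### 3.2. Orbits around a rotating compact object

Consider any metric of Boyer–Lindquist form,

$$
ds^2=g_{tt}dt^2+2g_{t\phi}dt\,d\phi+g_{\phi\phi}d\phi^2+g_{rr}dr^2+g_{\theta\theta}d\theta^2, \tag{14}
$$

whose five components are arbitrary smooth functions of $(r,\theta)$, with $g_{rr},g_{\theta\theta}>0$. We choose $\Omega=g_{\theta\theta}$, which in Kerr gives the time parameter of Mino (2003). Then

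$$
K=\tfrac12p_\theta^2+f\,p_r^2+U,\qquad f=\frac{g_{\theta\theta}}{2g_{rr}}. \tag{15}
$$

Set $\ell=r-r_*$, $V_0=\kappa_0\ell f$ and $V_1=\kappa_1f$. The short form gives $K=W+T+A_++A_-+B_++B_-$, where

$$
\begin{aligned}
W&=U-\tfrac13\kappa_0^2(f+\ell\,\partial_rf)^3+\tfrac13\kappa_1^2\,\ell\,(\partial_rf)^3,
&T&=\tfrac12p_\theta^2,\\
A_\pm&=\pm\frac{(p_r\pm\partial_rV_0)^3}{6\kappa_0},
&B_\pm&=\mp\frac{\ell\,(p_r\pm\partial_rV_1)^3}{6\kappa_1}.
\end{aligned} \tag{16}
$$

The flows of $W$ and $T$ are given by Eq. (3). For the others, let $V=V_0$ for $A_\pm$ and $V=V_1$ for $B_\pm$, and put $\Pi=p_r\pm\partial_rV(r,\theta)$. First compute

$$
\begin{aligned}
A_\pm:&\quad r'=r\pm\frac{s\,\Pi^2}{2\kappa_0},&&\Pi'=\Pi,\\
B_\pm:&\quad r'=r_*+\ell\,\sigma^3,&&\Pi'=\frac\Pi\sigma,\qquad\sigma=\sqrt{1\mp\frac{s\,\Pi^2}{3\kappa_1}} .
\end{aligned} \tag{17}
$$

Then undo the shift:

$$
p_r'=\Pi'\mp\partial_rV(r',\theta),\qquad
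p_\theta'=p_\theta\pm\left[\partial_\theta V(r,\theta)-\partial_\theta V(r',\theta)\right]. \tag{18}
$$

These six flows conserve $E$ and $L$ exactly. If the metric is symmetric under $\theta\to\pi-\theta$, they also keep equatorial orbits exactly equatorial, since $\partial_\theta V$ and $\partial_\theta W$ vanish at $\theta=\pi/2$.

For example, the metric of Johannsen & Psaltis (2011), with mass $M$, spin $a$ and deformation $\epsilon_3$, has

$$
f=\frac{\Delta+a^2\chi\sin^2\theta}{2(1+\chi)},\qquad
\chi=\frac{\epsilon_3M^3r}{(r^2+a^2\cos^2\theta)^2},\qquad
\Delta=r^2-2Mr+a^2 .
$$

The denominator of $f$ mixes $r$ and $\theta$, yet Eqs. (16)–(18) apply without modification.

### 3.3. Benchmark of long-term accuracy: normalization and orbital elements

Assume now that $g$ and $\Omega$ are analytic. At fixed $p_A$, the integrator is a splitting method on the reduced phase space of points $z=(x^i,p_i)$. We write $z_J$ for the state after $J$ steps.

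We use the following result of backward error analysis (Benettin & Giorgilli 1994; Hairer et al. 2006, Theorem IX.8.1). Let a splitting method of order $q$ have Hamiltonian pieces that are analytic near a compact set $\mathcal W$. Then there are constants $B,h_0>0$ such that, for all sufficiently small $h>0$,

$$
|K(z_J)-K(z_0)|\le Bh^q\qquad\text{for } Jh\le e^{h_0/h}, \tag{19}
$$

provided that $z_0,\dots,z_J$ lie in $\mathcal W$. The modified Hamiltonian behind this estimate is globally defined, because its coefficients are iterated Poisson brackets of the pieces. Our pieces are analytic, so the result applies.

For bound motion, the assumption on the numerical orbit can be removed. We call $z_0$ *trapped* if it lies in a compact set $\mathcal W$ on whose boundary $K\ne K(z_0)$. Let $\delta>0$ be the minimum of $|K-K(z_0)|$ on that boundary. The compact set

$$
\mathcal W'=\{z\in\mathcal W:\ |K(z)-K(z_0)|\le\delta/2\}
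$$

lies at a distance $\rho>0$ from the complement of $\mathcal W$. One step moves a point of $\mathcal W$ by at most $B'h$, for some constant $B'$.

Choose $h$ so small that $Bh^q\le\delta/2$ and $B'h<\rho$. If $z_0,\dots,z_J\in\mathcal W$, then Eq. (19) puts $z_J$ in $\mathcal W'$, and so $z_{J+1}\in\mathcal W$. By induction, Eq. (19) holds over its whole time interval. Since $\Omega$ has a positive minimum on $\mathcal W$, we obtain the following.

**Theorem 3.** *Let $g$ and $\Omega$ be analytic, and let $z_0$ be trapped with $K(z_0)=0$. For sufficiently small $h$, the numerical orbit stays in $\mathcal W$ and satisfies*

$$
g^{\mu\nu}p_\mu p_\nu=-\epsilon+O(h^q)
$$

*uniformly for $0\le\lambda\le e^{h_0/h}$.*

For the metrics (14), the hypothesis holds whenever the orbit starts in a compact region $\mathcal R$ of the $(r,\theta)$ plane on whose boundary $U>0$. To see this, set $\delta=\min_{\partial\mathcal R}U$ and $\mathcal W=\{(r,\theta)\in\mathcal R,\ K\le\delta\}$. This set is compact because $f>0$, and $K=\delta$ on its boundary. The orbit may be chaotic.

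More is true in the separable case, $f=f(r)$ and $U=U_r(r)+U_\theta(\theta)$. This includes Kerr and the family of Johannsen (2013) with its free radial functions. The pieces $A_\pm$ and $B_\pm$ then act only on $(r,p_r)$, and $W$ separates. The reduced integrator is the direct product of two splitting methods of order $q$, for

$$
K_r=fp_r^2+U_r,\qquad K_\theta=\tfrac12p_\theta^2+U_\theta .
$$

If the orbit oscillates between simple turning points in both $r$ and $\theta$, each factor is trapped. Equation (19) therefore holds separately for $K_r$ and $K_\theta$. Up to an additive function of $E$ and $L$, the quantity $2K_\theta$ is the constant of Carter (1968).

By the implicit function theorem, simple turning points depend smoothly on $K_r$ and $K_\theta$. The semi-major axis, eccentricity and inclination defined by these turning points are thus also conserved to $O(h^q)$ over exponentially long times.

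### 3.4. Comparison with other general-purpose explicit schemes

PyGRO's default method is that of Dormand & Prince (1980), whose stability polynomial is

$$
S(\zeta)=\sum_{r=0}^5\frac{\zeta^r}{r!}+\frac{\zeta^6}{600}
=e^\zeta\left(1+\frac{\zeta^6}{3600}+O(\zeta^7)\right).
$$

A stable circular Schwarzschild orbit is an equilibrium of the closed system for $(r,\dot r,\dot t,\dot\phi)$. Its linearized radial oscillation has eigenvalues $\pm i\omega$, where $\omega$ is the epicyclic frequency in proper time. Each step of constant size $h$ multiplies the amplitude by

$$
|S(i\omega h)|=1-\frac{(\omega h)^6}{3600}+O\big((\omega h)^8\big).
$$

At linear order the eccentricity is therefore halved after about $3600\ln2/(\omega h)^6$ steps. This time grows only as a power of $1/h$, whereas the conservation time in Sect. 3.3 grows exponentially.

Doubling the phase space and averaging does not restore symplecticity. Consider the Lorentzian metric

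$$
ds^2=2\,du\,dv+(dx-x\,du)^2+dy^2 .
$$

With $\Omega=1$, its Hamiltonian is

$$
K=p_v(p_u+xp_x)+\tfrac12(p_x^2+p_y^2+\epsilon).
$$

For $p_v=1$ we have $\dot x=x+p_x$ and $\dot p_x=-p_x$.

Take a consistent scheme built from finitely many explicit Euler-type updates and fixed weighted averages, of positions with positions and momenta with momenta. This covers explicit partitioned Runge–Kutta methods. It also covers the doubled leapfrog followed by a weighted projection (Mei et al. 2025; Eqs. 2.5–2.6 of Liang & Mei 2026). Any such scheme gives

$$
x'=S_1(h)\,x+S_3(h)\,p_x,\qquad p_x'=S_2(h)\,p_x,
$$

with polynomials $S_1=1+h+\dots$, $S_2=1-h+\dots$ and $S_3$. Neither output depends on $v$, so their Poisson bracket is $\{x',p_x'\}=S_1S_2$. This polynomial has degree at least two and equals 1 for only finitely many $h$. For the method of Theorem 2, the bracket is identically 1.

### 3.5. Integration cost

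Table 1 lists the number of pieces for each class of metrics.

**Table 1.** Number of pieces in the splitting.

| Class of metrics | First derivatives only | Second derivatives allowed |
|---|---|---|
| Static and spherical (Sect. 3.1), any $\Omega(r)$ | 3 | 3 |
| Form (14), $\Omega=g_{\theta\theta}$ | 8 | 6 |
| Form (14), any $\Omega(r,\theta)$ | 13 | 9 |
| Any metric, any $\Omega$ | at most 61 | at most 41 |

For comparison, the splitting designed specifically for Kerr has five pieces (Wu et al. 2021). One more piece covers every metric of the form (14). Without a time transformation, Wu et al. (2022) split the rotating black ring into 13 pieces. Its Hamiltonian has two diagonal kinetic terms, so our short form needs nine.

Each shifted flow involves a single scalar coefficient $f$, and consecutive flows with the same $f$ share an evaluation point. A second-order step therefore evaluates each coefficient and its gradient at most 14 times. With the ordering $W,T,A_+,A_-,B_+,B_-$, the scheme of Sect. 3.2 needs eight evaluations of $(f,\nabla f)$ per step. It also needs one evaluation of the derivatives of $W$, once adjacent half-steps are merged.

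## 4. Discussion and conclusions

Explicit symplectic integration of geodesics requires no special structure in the metric. Equation (9) answers the question of Wu et al. (2022) for all space-times at once. It also frees the time transformation from the task of making the Hamiltonian splittable, so that it can be chosen for step-size control alone. The first-derivative version uses the same data as the Christoffel symbols. It thus has the full generality of PyGRO, while adding exact symplecticity, exact conservation of cyclic momenta and the long-term bounds of Sect. 3.3.

The method has limitations. It works in a fixed chart, and Killing momenta that do not correspond to cyclic coordinates are not in general conserved exactly. The normalization is conserved to $O(h^q)$ rather than exactly, as is usual for symplectic schemes (Ge & Marsden 1988). The error constants depend on $\kappa_0$, $\kappa_1$ and $x_*^k$. It is natural to make the momentum shifts comparable to the orbital momenta, but we have not optimized this choice. We have not run numerical tests and make no claim about runtime at a given accuracy.

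Since the splitting can be generated mechanically from a symbolic metric, implementing it in a general-purpose code and measuring its efficiency is the natural next step.
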